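\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}

\begin{document}

\title[The H\"older exponent of non-leading eigenvalues]
{The H\"older exponent of non-leading eigenvalues for beta-maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Perron-Frobenius operator of the map $x\mapsto\be x$ (mod $1$) on functions of bounded variation, and give a short proof of Suzuki's theorem on the H\"older continuity and non-differentiability of its non-leading eigenvalues as functions of $\be$. The continuity comes from a telescoping sum and the non-differentiability from the pigeonhole principle. The argument has no use for Suzuki's hypotheses on the orbit of $1$: at every parameter $\be_0$, a non-leading eigenvalue $\la_0$ of multiplicity $M$ has pointwise H\"older exponent exactly $\log|\be_0\la_0|/(M\log\be_0)$, from the left and from the right. We also give a direct proof that non-leading eigenvalues exist for an open and dense set of parameters.
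\end{abstract}

\maketitle

\section{Introduction}

The isolated eigenvalues of the Perron-Frobenius operator of a piecewise expanding interval map govern its decay of correlations, and it is natural to ask how they move when the map is perturbed. Keller and Liverani \cite{KL} proved H\"older-type stability estimates for general families satisfying uniform Lasota-Yorke inequalities. To see that the eigenvalues really are irregular, one needs a family whose spectrum can be computed.

The beta-maps $\tau_\be(x)=\be x$ (mod $1$), $\be>1$, of R\'enyi \cite{Re} and Parry \cite{Pa} form such a family. Let $\cL_\be$ be the Perron-Frobenius operator of $\tau_\be$ on functions of bounded variation, and call an eigenvalue $\la$ \emph{non-leading} if $\la\neq1$ and $|\la|>1/\be$. These eigenvalues correspond to poles of the zeta function of $\tau_\be$, which were studied by Flatto, Lagarias and Poonen \cite{FLP}. Suzuki deduced from their results that non-leading eigenvalues exist for an open and dense set of $\be$ \cite[Theorem 2.12]{Su}. The main theorem of that paper \cite[Theorem 3.1]{Su} concerns a branch $\be\mapsto\la_\be$ through a non-leading eigenvalue $\la_0$ of $\cL_{\be_0}$ of multiplicity $M$. It says that the branch is not $\al$-H\"older continuous at $\be_0$ when $\al$ exceeds
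\[
\al_0=\frac{\log|\be_0\la_0|}{M\log\be_0},
\]
and that it is H\"older continuous from the left and from the right with any exponent below certain numbers $\al_1,\al_2\leq\al_0$. These numbers depend on how fast the orbit of $1$ approaches the endpoints of the interval, and the approach is assumed to be at most exponentially fast.

The proof in \cite{Su}, which is the only one we know of, adapts a method of Carminati and Tiozzo \cite{CT}. Separately on each side of $\be_0$, both $|\la_\be-\la_0|$ and $|\be-\be_0|$ are estimated in terms of the first place where the expansions of $1$ in the two bases differ. The non-differentiability requires in addition a lemma that excludes cancellation in the tails of a complex power series, and a normal family argument.

In this paper we prove the theorem from two short lemmas instead. The non-leading eigenvalues are the numbers $1/(\be w)$, where $w$ is a zero of $\psi_\be(w)=\sum_{n\geq0}\tau_\be^n(1)w^n$ in the unit disk.

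The first lemma (Lemma \ref{key}) states that if $\psi_\be(w)=0$, then
\[
|\psi_b(w)|\leq\frac{2|b-\be|^s}{(1-|w|\be^s)^3}
\]
for all $b>1$ and all $s\in(0,1]$ with $|w|\be^s<1$. Its proof involves no digits and no distinction between left and right, and the H\"older continuity follows at once.

The second lemma (Lemma \ref{pair}) finds, in any interval, two parameters whose expansions of $1$ differ in a single digit at a controlled position. The difference of their digit series is a monomial, so there is no cancellation to exclude.

The shorter argument also proves more (Theorem \ref{main}). The hypotheses on the orbit of $1$ disappear, $\al_1$ and $\al_2$ are both replaced by $\al_0$, and $\al_0$ is sharp from the right as well, a point left open in \cite[Remark 3.6]{Su}. The known preliminary facts are reproved, so that nothing beyond textbook complex and functional analysis is assumed. We do not treat the separate results on eigenfunctionals in \cite[Section 4]{Su}.

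The paper has two further sections. Section 2 relates the eigenvalues to the zeros of $\psi_\be$ and ends with the theorem on openness and density. Section 3 contains the main theorem, the two lemmas, and their proofs.

\section{Preliminaries}

The results of this section are known. We indicate their origin and include direct proofs.

\subsection{Beta-maps and the expansion of $1$}

For $\be>1$ and $x\in[0,1]$ let $\tau_\be(x)=\be x-[\be x]$, where $[\,\cdot\,]$ is the integer part. Put $t_n(\be)=\tau_\be^n(1)$ for $n\geq0$. The \emph{digits} of $\be$ are the integers $a_n(\be)=[\be t_{n-1}(\be)]$, $n\geq1$. Thus $a_1(\be)\geq1$ and $t_n(\be)=\be t_{n-1}(\be)-a_n(\be)$. On the unit disk $\D=\{|w|<1\}$ we define
\begin{equation}\label{series}
\psi_\be(w)=\sum_{n=0}^\infty t_n(\be)w^n,\qquad
f_\be(w)=(1-\be w)\psi_\be(w)=1-\sum_{n=1}^\infty a_n(\be)w^n.
\end{equation}
We call $\be$ \emph{simple of length $L$} if $L$ is the least index with $t_L(\be)=0$. In that case $f_\be$ is a polynomial of degree $L$.

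Digits can be recognized as follows. Given integers $c_1,\dots,c_n$, put
\begin{equation}\label{P}
P_k(x)=x^k\Bigl(1-\sum_{j=1}^k c_jx^{-j}\Bigr)\qquad(0\leq k\leq n).
\end{equation}
Since $P_0=1$ and $P_k(x)=xP_{k-1}(x)-c_k$, induction shows that, for $b>1$,
\begin{equation}\label{criterion}
P_1(b),\dots,P_n(b)\in[0,1)\ \Longrightarrow\ a_k(b)=c_k,\ t_k(b)=P_k(b)\quad(1\leq k\leq n).
\end{equation}

The sum $\sum_{j=1}^n a_j(\be)x^{-j}$ is strictly decreasing in $x$, is at least $1$ at $x=1$, and is at most $1$ at $x=\be$. Let $\be^{(n)}\in[1,\be]$ be the point where it equals $1$. This truncation goes back to Parry \cite{Pa}.

\begin{lemma}\label{trunc}
We have $\be-\be^{(n)}<\be^{2-n}$. Every $b>1$ in $[\be^{(n)},\be]$ has the same first $n$ digits as $\be$. If $\be^{(n)}>1$, then $\be^{(n)}$ is simple of length at most $n$.
\end{lemma}

\begin{proof}
Take $c_j=a_j(\be)$ in \eqref{P}, so that $P_k(\be)=t_k(\be)$. As $c_1\geq1$,
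\[
\frac{\be-\be^{(n)}}{\be^2}\leq\frac1{\be^{(n)}}-\frac1\be
\leq\sum_{j=1}^n c_j\bigl((\be^{(n)})^{-j}-\be^{-j}\bigr)=\frac{t_n(\be)}{\be^n}<\frac1{\be^n}.
\]
For $1\leq k\leq n$, both factors in \eqref{P} are non-negative and increasing on $[\be^{(n)},\be]$. Hence $0\leq P_k(b)\leq P_k(\be)<1$ there, and the other assertions follow from \eqref{criterion} and $P_n(\be^{(n)})=0$.
\end{proof}

\subsection{The Perron-Frobenius operator}

Let $BV$ be the Banach space of complex functions of bounded variation on $[0,1]$, and define $\cL_\be:BV\to BV$ by
\[
\cL_\be g(x)=\frac1\be\sum_{\tau_\be(y)=x}g(y).
\]
Multiplicity will always mean algebraic multiplicity. In \cite{Su} the next proposition is obtained from the theorem of Baladi and Keller \cite{BK} and Takahashi's formula for the zeta function (see \cite[Theorem 2.3]{FLP}). We use instead a finite-rank perturbation, as Rugh \cite{Ru} does for the Milnor-Thurston determinant. The computation is the rank-one case of the Weinstein-Aronszajn formula \cite[IV.6]{Ka}.

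\begin{proposition}\label{spec}
The non-leading eigenvalues of $\cL_\be$ are the numbers $\la=1/(\be w)$ with $w\in\D$ and $\psi_\be(w)=0$. They are isolated and satisfy $|\la|<1$, and the multiplicity of $\la$ is the order of the zero $w$.
\end{proposition}

\begin{proof}
Let $\cN\subset BV$ be the closed invariant subspace of countably supported functions. On $\cN$ the operator $\be\cL_\be$ does not increase the equivalent norm $\sum_x|g(x)|$. So passing to $BV/\cN$ changes neither the spectrum of $\be\cL_\be$ in $\{|z|>1\}$ nor the multiplicities there. We identify $BV/\cN$ with the space of complex measures $\mu$ on $(0,1]$ through $\mu\mapsto\int\1_{[0,y]}\,d\mu(y)$. Counting preimages gives $\be\cL_\be\1_{[0,y]}=[\be y]+\1_{[0,\tau_\be(y)]}$ on $(0,1)$. Thus $\be\cL_\be$ becomes
\[
A\mu=S\mu+\ell(\mu)\delta_1,\qquad S\mu=\bigl((\tau_\be)_*\mu\bigr)\big|_{(0,1]},\qquad \ell(\mu)=\int[\be y]\,d\mu(y).
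\]
Since $\|S\|\leq1$, the resolvent $R=(z-S)^{-1}=\sum_{n\geq0}z^{-n-1}S^n$ is holomorphic for $|z|>1$, and $\Delta(z):=1-\ell(R\delta_1)=f_\be(1/z)$. We have $(z-A)R\delta_1=\Delta(z)\delta_1$. Hence $z$ is an eigenvalue of $A$ if $\Delta(z)=0$, and otherwise
\[
(z-A)^{-1}\mu=R\mu+\frac{\ell(R\mu)}{\Delta(z)}R\delta_1 .
\]
The rank-one term has trace $\ell(R^2\delta_1)/\Delta(z)=\Delta'(z)/\Delta(z)$. Taking residues at a zero of $\Delta$, we see that the rank of the spectral projection is the order of the zero.

Finally, $\psi_\be(1/\be)>0$, so the zeros of $\psi_\be$ are those of $f_\be$ other than $1/\be$. None of them lies in $\{|w|\leq1/\be\}$: for $w\neq1/\be$ in this disk, $a_1(\be)\geq1$ gives $\operatorname{Re}f_\be(w)>f_\be(1/\be)=0$.
\end{proof}

\subsection{Continuity and existence of zeros}

The following lemma is due to Flatto, Lagarias and Poonen \cite[Lemma 3.3]{FLP}.

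\begin{lemma}\label{cont}
As $b\to\be$ from either side, $\psi_b$ converges locally uniformly on $\D$ to a function with the same zeros as $\psi_\be$, counted with their orders.
\end{lemma}

\begin{proof}
The coefficients lie in $[0,1]$, so it suffices to find their limits. By induction on $n$, $t_n(b)$ tends to $t_n(\be)$ from above as $b\searrow\be$. Likewise $t_n(b)$ tends to $u_n$ from below as $b\nearrow\be$, where $u_0=1$ and $u_{n+1}\in(0,1]$ is congruent to $\be u_n$ modulo $1$. If $\be$ is not simple, then $u_n=t_n(\be)$. If $\be$ is simple of length $L$, then $(u_n)$ repeats $t_0(\be),\dots,t_{L-1}(\be)$ periodically. So each limit is $\psi_\be(w)$ or $\psi_\be(w)/(1-w^L)$.
\end{proof}

The next theorem is \cite[Theorem 2.12]{Su}, where the density is deduced from \cite[Theorem 7.1]{FLP}. It is not needed in Section 3.

\begin{theorem}\label{dense}
For every $N\geq1$, the set of $\be$ for which $\cL_\be$ has at least $N$ non-leading eigenvalues, counted with or without multiplicity, is open and dense in $(1,\infty)$.
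\end{theorem}

\begin{proof}
Openness follows from Proposition \ref{spec}, Lemma \ref{cont} and Hurwitz's theorem. For density, fix an open interval $I\subset(1,\infty)$. We show by induction on $r$ that there are a simple $\be\in I$ and points $0=x_0>\dots>x_r>-1$ with $(-1)^if_\be(x_i)>0$ for all $i$. For $r=N$ this gives $N$ distinct negative zeros of $\psi_\be$. The case $r=0$ follows from Lemma \ref{trunc}.

Given such a $\be$, of length $L$, fix an integer $J>|f_\be(-1)|$. For $k>L$ with $k\equiv r$ (mod $2$), put
\[
g_k(w)=f_\be(w)-w^k-w^{3k}-\dots-w^{(2J-1)k}=:1-\sum_{n\geq1}c_nw^n,
\]
and let $1/b_k$ be the positive zero of $g_k$. Then $b_k>\be$. As $k\to\infty$ we have $g_k\to f_\be$ on $(-1,1)$, and hence $b_k\to\be$. The numbers $P_n(b_k)=\sum_{j\geq1}c_{n+j}b_k^{-j}\geq0$ tend to $t_n(\be)<1$ for $1\leq n\leq L$, and are at most $\be^{-1}/(1-\be^{-2k})$ for $n>L$. By \eqref{criterion}, for large $k$ the number $b_k$ is simple with $f_{b_k}=g_k$. For large $k$ also $b_k\in I$, and $g_k$ has the same signs as $f_\be$ at $x_0,\dots,x_r$. Since $(-1)^{r+1}g_k(-1)\geq J-|f_\be(-1)|>0$, any $x_{r+1}$ close enough to $-1$ completes the induction.
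\end{proof}

\section{The H\"older exponent of non-leading eigenvalues}

Let $\be_0>1$, let $\la_0$ be a non-leading eigenvalue of $\cL_{\be_0}$ of multiplicity $M$, and put $w_0=1/(\be_0\la_0)$. Fix a closed disk $D\subset\D$ centered at $w_0$ that contains no other zero of $\psi_{\be_0}$. By Proposition \ref{spec}, Lemma \ref{cont} and Hurwitz's theorem, for $\be$ near $\be_0$ the function $\psi_\be$ has exactly $M$ zeros $w_1(\be),\dots,w_M(\be)$ in $D$, counted with their orders, and they tend to $w_0$ as $\be\to\be_0$.

A \emph{branch through $\la_0$} is any choice of a non-leading eigenvalue $\la_\be$ of $\cL_\be$, for each $\be$ near $\be_0$, that is continuous at $\be_0$ and has $\la_{\be_0}=\la_0$. Equivalently, $\la_\be=1/(\be w_1(\be))$ near $\be_0$ for some numbering of the zeros. The branch is \emph{$\al$-H\"older continuous at $\be_0$} if $|\la_\be-\la_0|=O(|\be-\be_0|^\al)$ as $\be\to\be_0$. The one-sided notions are defined in the same way.

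\begin{theorem}\label{main}
Let $\be\mapsto\la_\be$ be any branch through $\la_0$, and let
\[
\al_0=\frac{\log|\be_0\la_0|}{M\log\be_0}\in\Bigl(0,\frac1M\Bigr).
\]

(1) For every $\al<\al_0$, the branch is $\al$-H\"older continuous at $\be_0$.

(2) For every $\al>\al_0$, it is $\al$-H\"older continuous at $\be_0$ neither from the left nor from the right. In particular, it is not differentiable at $\be_0$ from either side.
\end{theorem}

This contains Suzuki's theorem, which reads as follows.

\begin{corollary}[Theorem 3.1 in \cite{Su}]
Let
\[
\gamma_1=\liminf_{n\to\infty}\Bigl(\lim_{x\nearrow1}\tau_{\be_0}^n(x)\Bigr)^{1/n},\qquad
\gamma_2=\liminf_{n\to\infty}\bigl(1-\tau_{\be_0}^n(1)\bigr)^{1/n}.
\]
If $\gamma_i>0$ and
\[
\al<\al_i:=\frac{\log|\be_0\la_0|}{M(\log\be_0+\log\gamma_i^{-1})},
\]
then every branch through $\la_0$ is $\al$-H\"older continuous at $\be_0$, from the left if $i=1$ and from the right if $i=2$. No branch is $\al$-H\"older continuous at $\be_0$ for $\al>\al_0$, and none is differentiable there.
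\end{corollary}

Indeed, $\gamma_i\leq1$ gives $\al_i\leq\al_0$.

\begin{remark}
(1) Like \cite{Su}, we make no claim for $\al=\al_0$, nor about the conjecture in \cite{FLP} that the \emph{modulus} of the second eigenvalue is nowhere differentiable.

(2) The function $G$ used below is essentially the Takagi-type function of \cite[Remark 4.4]{Su}. Suzuki uses it to describe eigenfunctionals, and proves its continuity in \cite[Theorem 4.3]{Su}. What we add is its uniform H\"older bound and the identity \eqref{telescope}, which converts regularity in $x$ into regularity in $\be$. Equation \eqref{cohom} is a twisted cohomological equation, of the kind familiar from linear response theory \cite{BS}. Lemma \ref{pair} is close in spirit to the fact that one of any $n+1$ consecutive cylinders of order $n$ is full; see Bugeaud and Wang \cite{BW}, and \cite{LPWW} for cylinders in the parameter space.
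\end{remark}

We now prove the two lemmas.

\begin{lemma}\label{key}
Let $\be>1$, $0<s\leq1$ and $|w|\be^s<1$, and put $K=(1-|w|\be^s)^{-1}$. If $\psi_\be(w)=0$, then
\[
|\psi_b(w)|\leq 2K^3|b-\be|^s\qquad\text{for all }b>1.
\]
\end{lemma}

\begin{proof}
Let $G:\R\to\C$ be the bounded $1$-periodic function given on $[0,1)$ by $G(x)=\sum_{n\geq0}\tau_\be^n(x)w^n$. Since $\tau_\be^n(x)\leq\min(1,\be^nx)\leq(\be^nx)^s$, we have $|G(x)|\leq Kx^s$ on $[0,1)$. Moreover,
\begin{equation}\label{cohom}
G(x)=x+wG(\be x)\qquad(0\leq x\leq1).
\end{equation}
For $x<1$ this is clear from the definition. For $x=1$ the left side is $G(0)=0$ and the right side is $\psi_\be(w)=0$.

Let $\omega(h)=\sup\{|G(y)-G(x)|:|y-x|\leq h\}$. By periodicity it suffices to consider $0\leq x<1$ and $x\leq y\leq x+h$. Put $z=\min(y,1)$. As $z-x\leq\min(1,h)\leq h^s$, equation \eqref{cohom} gives $|G(z)-G(x)|\leq h^s+|w|\omega(\be h)$. If $y\neq z$, then $G(z)=0$ and the fractional part of $y$ is at most $h$, so $|G(y)-G(z)|\leq Kh^s$. Thus
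\[
\omega(h)\leq2Kh^s+|w|\,\omega(\be h)\qquad(h\geq0).
\]
Since $\omega$ is bounded, iteration yields $\omega(h)\leq2K^2h^s$.

Now write $t_n=t_n(b)$. By \eqref{cohom}, $t_n=G(t_n)-wG(\be t_n)$. By periodicity, $G(t_0)=0$ and $G(t_{n+1})=G(bt_n)$. Therefore
\begin{equation}\label{telescope}
\psi_b(w)=\sum_{n=0}^\infty w^n\bigl(G(t_n)-wG(\be t_n)\bigr)
=\sum_{n=0}^\infty w^{n+1}\bigl(G(bt_n)-G(\be t_n)\bigr),
\end{equation}
and $|\psi_b(w)|\leq\omega(|b-\be|)/(1-|w|)\leq2K^3|b-\be|^s$.
\end{proof}

\begin{lemma}\label{pair}
Let $1<p<q$, and let $m\geq1$ be an integer with $q-p\geq(m+1)q^2p^{-m}$. Then there are $b,b'\in[p,q]$ such that
\[
f_b(w)-f_{b'}(w)=dw^n
\]
for some integers $d\neq0$ and $1\leq n\leq m$.
\end{lemma}

\begin{proof}
Divide $(p,q]$ into $m+1$ intervals $(q_{j-1},q_j]$ of equal length. By Lemma \ref{trunc}, each contains a simple number of length at most $m$, namely $q_j^{(m)}$. Two of these numbers, say $c<b'$, have the same length $n$. If their first $n-1$ digits agree, take $b=c$. If not, then $n\geq2$, and Lemma \ref{trunc} shows that $b:=(b')^{(n-1)}$ lies in $(c,b']$ and satisfies $f_b(w)-f_{b'}(w)=a_n(b')w^n$, where $a_n(b')\neq0$.
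\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $|w_0|=\be_0^{-M\al_0}$. In both parts we may assume $0<\al\leq1$. Then, on either side of $\be_0$, the function $\la_\be=1/(\be w_1(\be))$ is $\al$-H\"older continuous at $\be_0$ if and only if $w_1(\be)$ is. Below, $\be$ is close to $\be_0$, and the constants $C_i$ do not depend on $\be$ or $m$.

(1) Let $\al<\al_0$ and $s=M\al$. Then $s<1$ and $|w_j(\be)|\be^s\to|w_0|\be_0^s<1$ as $\be\to\be_0$. Since $w_0$ is a zero of $\psi_{\be_0}$ of order $M$, Lemma \ref{key} with $w=w_j(\be)$ and $b=\be_0$ gives
\begin{equation}\label{upper}
|w_j(\be)-w_0|^M\leq C_1|\psi_{\be_0}(w_j(\be))|\leq C_2|\be-\be_0|^{M\al}\qquad(1\leq j\leq M).
\end{equation}

(2) Suppose that $w_1(\be)$ is $\al$-H\"older continuous at $\be_0$ from one side, with $\al>\al_0$. Choose $\al'\in(0,\al_0)$ so that $\sigma:=\al+(M-1)\al'>M\al_0$. The function $f_\be(w)/\prod_j(w-w_j(\be))$ is holomorphic on $D$ and is bounded on $\partial D$ uniformly in $\be$. Apply the maximum principle, and use \eqref{upper} with the exponent $\al'$ for $j\geq2$. For $\be$ on the given side we obtain
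\[
|f_\be(w_0)|\leq C_3\prod_{j=1}^M|w_j(\be)-w_0|\leq C_4|\be-\be_0|^\sigma .
\]
Let $[p,q]$ be the interval of length $m^2\be_0^{-m}$ on that side with $\be_0$ as an endpoint. As $m\to\infty$ we have $(p/\be_0)^m\to1$, so Lemma \ref{pair} applies for all large $m$. It gives
\[
\be_0^{-mM\al_0}=|w_0|^m\leq|dw_0^n|\leq|f_b(w_0)|+|f_{b'}(w_0)|\leq2C_4m^{2\sigma}\be_0^{-m\sigma}.
\]
This is impossible for large $m$, because $\sigma>M\al_0$. The case $\al=1$ gives the non-differentiability.
\end{proof}

\end{document}
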